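\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\test}[1]{\langle #1\rangle}
\newcommand{\bit}{\mathrm{bit}}
\newcommand{\orb}{\mathit{orb}}
\newcommand{\good}{\mathit{good}}
\newcommand{\same}{\mathit{same}}
\newcommand{\link}{\mathit{link}}
\newcommand{\ground}{\mathit{ground}}

\begin{document}

\title{Invariance notions that admit no effective syntax on finite structures:
fragments of the calculus of relations and order-invariant queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fletcher et al.\ characterized indistinguishability in fragments of the calculus of relations by simulations, and asked for converse results leading from invariance back to syntax. We show that on finite structures there is often no syntax to return to. For every fragment with diversity, complement, difference or a residual, no recursively enumerable set of first-order formulas expresses exactly the first-order queries preserved under its simulations. The same holds for invariance under $k$-variable equivalence, with or without counting, for every $k\geq 3$. Our method also settles the corresponding problem for order-invariance: \emph{order-invariant first-order logic has no effective syntax}, already over one binary relation. For the fragments without any form of negation, the expected preservation theorem does hold on finite structures.

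\bigskip\noindent\textbf{Keywords:} calculus of relations, simulation, preservation theorem, order-invariance, effective syntax, finite model theory
\end{abstract}

\section{Introduction}

Tarski's calculus of relations combines binary relations by the boolean operations, composition and converse. It is as expressive as three-variable first-order logic \cite{TG}, and its fragments serve as query languages for graph data. For a large family of these fragments, Fletcher, Gyssens, Leinders, Van den Bussche, Van Gucht and Vansummeren \cite{FGL} found notions of simulation and bisimulation that determine when two finite structures can be told apart. They end by asking for results in the opposite direction, which recover a syntax from invariance under these notions.

Over arbitrary structures, such results are obtained by compactness. Databases are finite, and there the picture is mixed. The characterization of modal logic by bisimulation survives \cite{Rosen}. So does the homomorphism preservation theorem \cite{Rossman}, which Bogaerts et al.\ \cite{BCMV} have applied to the calculus. Other preservation theorems fail \cite{Tait,AG}. In particular, three-variable logic does not express all first-order queries invariant under three-variable equivalence: every property of linearly ordered graphs is so invariant, whereas the variable hierarchy on such graphs is infinite \cite{Clique}. See \cite{BCY,Otto} for recent accounts of the subject.

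A counterexample of this kind rules out only one candidate language. A language designer wants to know whether \emph{some} language will do. Is there an \emph{effective syntax}, that is, a recursively enumerable set of invariant formulas containing an equivalent of every invariant formula? We show that there is none as soon as the fragment has diversity, complement, difference or a residual. There is also none for $k$-variable equivalence, with or without counting, for any $k\geq3$. For the negation-free fragments, in contrast, the fragment itself does the job.

The best-known question of this form in database theory concerns another invariance. Stored data comes in some order, and a relational calculus query may use that order provided its answer does not depend on it. Gurevich showed that such \emph{order-invariant} queries go beyond first-order logic \cite[Chapter~5]{Libkin}. An effective syntax is known on restricted classes such as words and trees \cite{BS}; see \cite{Schweikardt} for a survey. To our knowledge the general case has remained open. It is the first-order analogue of the question whether there is a query language for polynomial time \cite{CH,Grohe}, which asks for an effective syntax for order-invariant fixpoint logic. Our principal result, Theorem~\ref{order}, is that order-invariant first-order logic has no effective syntax.

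These results do not follow from the undecidability of invariance. Preservation under homomorphisms is undecidable too, yet it has an effective syntax. The closest earlier result we know is that of Stolboushkin and Taitslin \cite{ST}, who excluded an effective syntax for the queries with finite answers over a specially constructed infinite domain. No such domain is available here. We instead build sentences that are invariant unless a given machine halts, and whose failures of invariance look, to first-order logic, like structures of computable size.

Several ingredients are borrowed. We use the locality theorem of Grohe and Schwentick \cite{GS}, an ordering argument of Ne\v set\v ril and R\"odl \cite{NR}, and the graphs of Cai, F\"urer and Immerman \cite{CFI}. Reading a parity off a zigzag in the order goes back to Potthoff \cite{Potthoff}. Certifying a successor path by a linear order, in a way that survives extensions, is in the spirit of \cite{Tait,AG}.

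\paragraph{Summary}
Section~2 fixes the definitions. Section~3 develops the construction shared by the negative results. Section~4 treats order-invariance, and Section~5 treats simulations and finite-variable equivalence. Section~6 proves the preservation theorem for the negation-free fragments. Section~7 lists what remains open.

\section{Language fragments and invariance}

Vocabularies are finite and relational. Structures are finite, except in one proof in Section~6. Formulas are first-order, and they are \emph{equivalent} if they agree on all finite structures.

\subsection{Language fragments}

We follow \cite{FGL}. Over a vocabulary of binary relation names, $\C$ consists of the expressions built from the names, the empty relation $0$ and the identity $1'$ by union, intersection and composition. The fragment $\C(\F)$ adds a set $\F$ of further features, chosen from the full relation $1$, diversity $0'$, converse, complement, difference, projection $\pi$, coprojection, and the two residuals. Here $\pi_1(e)$ and $\pi_2(e)$ are the identity on the domain and on the range of $e$, and the coprojections are their complements within $1'$. The left residual is
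\[ e_1/e_2=\{(a,b)\mid \forall c\,((b,c)\in e_2\to(a,c)\in e_1)\}, \]
and the right residual is its mirror image.

Write $(A,a,b)\Rrightarrow^\F(B,a',b')$ if every expression of $\C(\F)$ that returns $(a,b)$ on $A$ returns $(a',b')$ on $B$. This is the relation that \cite{FGL} characterizes by simulations and bisimulations. A formula $\varphi(x,y)$ is \emph{$\F$-preserved} if its truth is carried along $\Rrightarrow^\F$.

A sentence is \emph{$L^k$-invariant} if it does not separate two structures that agree on all $k$-variable sentences. \emph{$C^k$-invariance} is defined likewise, with counting quantifiers allowed. For $k\geq 3$, $L^3$-invariance implies $L^k$-invariance, which implies $C^k$-invariance.

A formula with an additional name $<$ is \emph{order-invariant} if, on every structure, its value is the same for all interpretations of $<$ as a linear order. For such formulas, equivalence refers to ordered structures.

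\subsection{Effective syntax}

\begin{definition}
An \emph{effective syntax} for a set $\mathcal S$ of formulas is a recursively enumerable (r.e.) subset of $\mathcal S$ that contains an equivalent of every member of $\mathcal S$.
\end{definition}

This covers every language with a decidable grammar and a computable translation into $\mathcal S$. The translation is essential to the question. Without it, one could interpret a sentence as false from the least size at which it is not order-invariant. Every sentence would then define an order-invariant first-order query, for a trivial reason.

\subsection{Types and composition}

Write $A\equiv_qB$ if $A$ and $B$ agree on all sentences of quantifier rank at most $q$. We freely use Ehrenfeucht--Fra\"\i ss\'e games and the following facts about words \cite{Libkin}. The relation $\equiv_q$ is a congruence for concatenation, of computably bounded index, and $a^n\equiv_qa^{n'}$ for $n,n'\geq2^q$. In particular, cutting out the segment between two $\equiv_q$-equivalent prefixes preserves the type of a word.

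Let $\approx_q$ be the least equivalence relation that relates two structures whenever they have $\equiv_q$-equivalent ordered expansions (cf.\ \cite{BS}). It is r.e., and order-invariant sentences of rank $q$ respect it. It has finitely many classes. The ordered expansions of the members of a class form a union of rank-$q$ types, so each class is defined by an order-invariant sentence.

An \emph{interpretation} builds a structure whose universe is a finite disjoint union of definable sets of tuples, and whose relations are definable. We write $I(A,C)$ for the result of applying $I$ to the disjoint union of $A$ and $C$, with the two parts marked.

\begin{lemma}[Composition]\label{comp}
From $I$ and $q$ one can compute $q'$ such that, for all $A$, $A'$ and $C$, if $A\equiv_{q'}A'$ then $I(A,C)\equiv_qI(A',C)$. The same holds for $\approx$.
\end{lemma}
\begin{proof}
Disjoint unions and ordered sums preserve $\equiv_{q'}$, and substituting the formulas of $I$ raises the rank by a computable amount. For $\approx$, consider one generating step. Order $C$ arbitrarily, place it last, and extend $I$ by the lexicographic order.
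\end{proof}

\section{An approach to effective syntax}

Throughout, $T$ is a deterministic Turing machine that starts on the blank tape and makes at least one step.

\begin{lemma}[Criterion]\label{crit}
Let $\mathcal S$ be a set of sentences, and let a sentence $\psi_T$ be computable from $T$. Suppose there is a computable function $b$ such that, whenever $T$ halts, every $\varphi\in\mathcal S$ of rank $q$ disagrees with $\psi_T$ on a structure of size at most $b(T,q)$. Then no r.e.\ subset of $\mathcal S$ contains an equivalent of $\psi_T$ for every nonhalting $T$.
\end{lemma}
\begin{proof}
Otherwise, search that subset for a sentence, of rank $q$ say, that agrees with $\psi_T$ on all structures of size at most $b(T,q)$. The search succeeds exactly when $T$ does not halt. So nonhalting would be r.e.
\end{proof}

\subsection{Tables}

A \emph{table} is a rectangular array of cells, each of which is blank or labeled $0$ or $1$. As a structure it has the row-by-row linear order, the relations ``in the same row'' and ``directly below'', and two unary relations for the labels. Tables form a first-order definable class: the rows are intervals, and ``directly below'' consists of order isomorphisms between consecutive rows.

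Two distinct cells are \emph{adjacent} if they carry the same label, or if one is directly below the other and at least one of them is blank. Let $s$ be the first cell labeled $0$, and $t$ the first cell labeled $1$. The table is \emph{split} if no path of adjacent cells joins $s$ to $t$.

\begin{lemma}[Hidden Connection]\label{table}
From $T$ one can compute a sentence $\chi_T$, whose models are tables in which both labels occur, such that:
\begin{enumerate}
\item if $T$ does not halt, no model of $\chi_T$ is split;
\item if $T$ halts, then for every $q$ some split model of $\chi_T$ is $\equiv_q$-equivalent to a table whose size is bounded by a computable function of $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write configurations as words over symbols $1,\dots,\kappa$, and code the symbol $a$ by $110^a10^{\kappa+1-a}$. The start of a code is then recognizable by $11$. So there are first-order sentences on words saying that a word codes an initial configuration, that it codes a halting one, and that two words of equal length code successive configurations.

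The sentence $\chi_T$ says the following. Each row is blank or fully labeled. The maximal groups of consecutive labeled rows have exactly two rows, and there is at least one group. Each group codes one step of $T$. The first labeled row is initial, and the last is halting.

(1) If $T$ does not halt, the lower row of some group differs from the upper row of the next group. In a column where they differ, blank cells join a $0$ to a $1$. Hence $s$ and $t$ are connected.

(2) Put $r=2^q$. Take the halting computation, with all configurations padded to the same length. For each step form a \emph{block} consisting of $r$ blank rows, the two configurations, and $r$ more blank rows. Stacking the blocks gives a split model $H$.

In any table, the \emph{window} of a row $y$ is the substructure on the rows at distance at most $r$ from $y$, with every row marked by its offset from $y$. The \emph{window word} lists the rank-$q$ types of the windows from top to bottom. We claim that tables with $\equiv_{q+r}$-equivalent window words are $\equiv_q$-equivalent.

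Duplicator chooses her rows by the game on the window words. For $q$ rounds, this preserves window types, the order of rows, and all distances up to $r$. She also groups the pebbles into clusters, maintaining that after round $i$ pebbles in different clusters are more than $2^{q-i}$ rows apart. The pebble of round $i$ is thus within $2^{q-i}$ rows of at most one cluster. It joins that cluster if there is one, and founds a new cluster otherwise. Both cases maintain the invariant, on both sides. A cluster stays within the window of its founding pebble, because $\sum_{i=1}^q2^{q-i}<r$. So Duplicator can choose her cells by running one game on windows for each cluster. The marked offsets make these choices agree with her choice of rows. At the end, cells in different clusters are at least two rows apart, and so are related only by the order of their rows. This proves the claim.

Deleting blocks of $H$ other than the first and the last does not change the windows of the remaining rows, since a window sees only blank rows of neighboring blocks. By cutting between equivalent prefixes of the window word that end at block boundaries, we obtain an $\equiv_q$-equivalent table of computably bounded height. Finally, view this table as the word of its columns. Equivalent column words give $\equiv_q$-equivalent tables, with Duplicator always answering in the same row. Cutting that word bounds the width as well.
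\end{proof}

\subsection{Bundles}

Fix vocabularies $\tau\subseteq\sigma$ and a unary name $\mathit{Port}$ in $\sigma$. The \emph{port} of a $\sigma$-structure is the $\tau$-reduct of its substructure on $\mathit{Port}$.

A \emph{bundle} over a table $H$ assigns a $\sigma$-structure, called a \emph{fiber}, to each cell. For every two adjacent cells it also gives an isomorphism between the ports of their fibers. We represent it by the disjoint union of $H$ and the fibers, with one binary relation tying fiber elements to their cells, and one holding all the isomorphisms. The fiber of $s$ is the \emph{near} fiber, and that of $t$ is the \emph{far} fiber. Let $\beta_T$ be a sentence defining the bundles over models of $\chi_T$. Lemma~\ref{table}(1) gives:
\begin{equation}\label{ports}
\parbox{0.85\textwidth}{If $T$ does not halt, then in every model of $\beta_T$ the near and far fibers have isomorphic ports.}
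\end{equation}

We define a bundle $H[N,M]$, with near fiber $N$ and far fiber $M$, in two situations. In both, the other fibers are bare ports and all isomorphisms are identities.
\begin{description}
\item[Split table.] If $H$ is split, the cells connected to $t$ get the port of $M$, and the others get the port of $N$. This bundle is obtained by a fixed interpretation from three separate structures: $N$, $M$, and $H$ with the component of $t$ marked.
\item[Common port.] If $N$ and $M$ have the same port, every cell gets that port. This bundle is obtained by a fixed interpretation from two separate structures: $H$, and a structure that combines $N$ and $M$ over their port.
\end{description}
When both definitions apply, they agree. By Lemma~\ref{comp}, the first lets us exchange $N$ and $M$ independently for equivalent structures. The second lets us exchange $H$.

\section{Order-invariance and effective syntax}

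This section is devoted to the following result.

\begin{theorem}[No Syntax for Order-Invariance]\label{order}
Over any vocabulary with a relation name of arity at least two, the order-invariant first-order sentences have no effective syntax.
\end{theorem}

We first construct a sentence that is order-invariant under a promise, but that no order-invariant sentence matches on all structures keeping the promise. A bundle will then enforce the promise.

\subsection{Weaves}

A \emph{weave} consists of \emph{atoms} and \emph{slots}. A binary relation attaches each slot to exactly one atom. The slots carry a strict partial order that is a disjoint union of linear orders, called the \emph{chains}. In each chain, a nonempty proper initial segment is \emph{marked}.

Suppose the atoms are linearly ordered. A slot that is not last in its chain is an \emph{ascent} if its atom is smaller than the atom of the next slot. A chain \emph{zigzags} if its first slot is an ascent, and ascents and non-ascents alternate up to its next-to-last slot. Let $\theta$ be the sentence
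\begin{center}
``in some zigzagging chain, the last marked slot is an ascent.''
\end{center}
It holds exactly when some zigzagging chain has an odd number of marks. Call a weave \emph{reliable} if
\begin{description}
\item[(R)] under every linear order of the atoms, some chain zigzags; and
\item[(E)] all chains have the same number of marks.
\end{description}
On a reliable weave, under every order, $\theta$ says that this number is odd.

We need two published results.
\begin{itemize}
\item \emph{Locality} \cite{GS}. For every order-invariant formula $\varphi(\bar x)$ there is an $r$ such that, in every structure, tuples with isomorphic $r$-neighborhoods agree on $\varphi$. The $r$-neighborhood of $\bar a$ is the substructure induced on the elements at Gaifman distance at most $r$ from $\bar a$, with $\bar a$ distinguished.
\item \emph{Large girth} \cite{EH,NR}. For all $m,g\geq 2$ there is an $\varepsilon>0$ such that, for all large $n$, some $m$-uniform hypergraph on $n$ vertices has at least $n^{1+\varepsilon}$ edges and no Berge cycle of length at most $g$.
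\end{itemize}

\begin{lemma}[Exchange]\label{exchange}
For every $q$ there are $j\geq2^q$ and reliable weaves $W_0\approx_qW_1$ that differ only in their marks, where $W_b$ has $j+b$ marks in each chain.
\end{lemma}
\begin{proof}
Put $j=2^{q+1}$ and $m=2j+1$. All chains below have $m$ slots, attached to distinct atoms, and have $j$ or $j+1$ marks. Their marks thus spell one of the words
\[ u_0=1^j0^{j+1}\quad\text{and}\quad u_1=1^{j+1}0^j,\qquad\text{where } u_0\equiv_{q+1}u_1. \]
The \emph{kind} of a slot is the rank-$q$ type of its position in that word. Since $u_0\equiv_{q+1}u_1$, the same kinds occur in both words.

\emph{Step 1: trees.} A \emph{$0$-tree} is a single atom, its root. A \emph{$(d+1)$-tree} consists of a root atom and finitely many disjoint \emph{branches}. A branch is a chain with one slot attached to the root, while each other slot is attached to the root of its own $d$-tree. The kind of a branch is that of the slot attached to the root. We require at least $2^q$ branches of each kind.

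We claim that for each $d$ there is a single rank-$q$ type that every $d$-tree attains under a suitable order, with its root as a constant and as least element. This is clear for $d=0$. In a $(d+1)$-tree, order each branch by listing its slots in chain order, each followed by its own $d$-tree (if it has one), ordered by induction. Branches of the same kind are then $\equiv_q$-equivalent, with the slot at the root distinguished. Indeed, Duplicator matches slots by the game on the words, and plays a separate game on each pair of matched subtrees. Now list the root first, followed by the branches sorted by kind. Every kind occurs at least $2^q$ times, so the word of kinds has a fixed rank-$q$ type. The same composition of games proves the claim.

Composing games once more gives two consequences. In both, we order the affected part after the rest of the weave.
\begin{enumerate}
\item[(a)] A $d$-tree that meets the rest of a weave at most in its root can be replaced by any other $d$-tree, without changing the $\approx_q$-class.
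\item[(b)] Suppose a component consists of a chain attached to the roots of $m$ disjoint $d$-trees. Then the marks of that chain can be changed from $u_0$ to $u_1$, without changing the $\approx_q$-class.
\end{enumerate}

\emph{Step 2: moving a chain.} For a structure $W$ and an $m$-tuple $\bar a$, let $W+_b\bar a$ be the result of adding a new chain, attached to $\bar a$ and marked by $u_b$. For each $\approx_q$-class, membership of $W+_b\bar a$ in that class is expressed on $W$ by an order-invariant formula in $\bar a$. To obtain it, evaluate the sentence defining the class with the new slots placed last. There are finitely many classes. So locality gives a number $d$ such that
\begin{enumerate}
\item[(c)] if $\bar a$ and $\bar a'$ have isomorphic $d$-neighborhoods in $W$, then $W+_b\bar a\approx_qW+_b\bar a'$ for $b=0,1$.
\end{enumerate}
This $d$ depends only on $q$.

\emph{Step 3: the weaves.} Take an $m$-uniform hypergraph with $n$ vertices, at least $n^{1+\varepsilon}$ edges, and no cycle of length at most $2d+1$. Following \cite{NR}, turn each edge into a chain by listing its vertices in random order, independently. Under a fixed order of the vertices, each chain zigzags with probability at least $1/m!$. So (R) fails with probability at most $n!\,(1-1/m!)^{n^{1+\varepsilon}}$, which is less than $1$ for large $n$. Fix an outcome satisfying (R), and call it the \emph{core}.

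Consider the unmarked tree of depth $d$ in which every inner atom has $2^q$ branches for each of the $m$ positions in a chain. It is a $d$-tree when all its chains are marked by $u_0$, and also when all are marked by $u_1$. Hang a copy of it from each atom of the core, and add $m$ \emph{spare} copies as separate components. Marking all chains by $u_b$ gives a reliable weave $W_b$.

\emph{Step 4: the exchange.} Starting from $W_0$, we change the marks of the core chains one at a time. Let the current weave be $W+_0\bar a$, where the displayed chain is the one to be changed.

For $p=1,\dots,m$, let $X_p$ consist of the chains of $W$ that lie on a path of at most $d$ chains starting at $a_p$, together with their atoms. By the girth condition, the $X_p$ are acyclic and pairwise disjoint. Every atom of $X_p$ reached by fewer than $d$ chains has at least $2^q$ branches of each kind. For a core atom they come from the tree hanging from it; any other such atom is an inner atom of a hanging tree. Hence $X_p$ is a $d$-tree.

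By (a), replace the spare trees by copies of $X_1,\dots,X_m$. This turns $W$ into a structure $W'$ in which the tuple $\bar a'$ of spare roots and the tuple $\bar a$ have isomorphic $d$-neighborhoods. By (a), (c), (b), (c) and (a), in this order,
\begin{multline*}
W+_0\bar a\ \approx_q\ W'+_0\bar a\ \approx_q\ W'+_0\bar a'\\
\approx_q\ W'+_1\bar a'\ \approx_q\ W'+_1\bar a\ \approx_q\ W+_1\bar a .
\end{multline*}
Once all core chains have been changed, use (a) to change the marks in the hanging and spare trees. The result is $W_1$.
\end{proof}

\subsection{Enforcing the promise}

For a weave $W$, let $N(W)$ extend $W$ by one \emph{token} for each marked slot. It has a relation tying tokens to their slots, and an equivalence $\sim$ relating the tokens of the same chain. The port of $N(W)$ contains all its elements, but forgets the marks and the ties between tokens and slots. So the port is the disjoint union of the unmarked weave and a set with an equivalence relation. Let $\nu$ be a sentence defining the structures of the form $N(W)$.

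A \emph{certificate} extends a port by a second equivalence $\sim'$ on the tokens, a nonempty set of new elements, and a ternary relation by which each new element codes a linear order of the atoms. It must satisfy the following conditions, which we collect in a sentence $\mu$ that does not mention $<$.
\begin{itemize}
\item Each $\sim'$-class meets each $\sim$-class in exactly one token.
\item The coded orders are closed under exchanging any two atoms.
\item Under each coded order, some chain zigzags.
\end{itemize}
The first condition forces the $\sim$-classes to have equal size. The second forces all orders to be coded. Thus, if the port of $N(W)$ has a certificate, then $W$ is reliable. Conversely, a reliable $W$ has the certificate $M(W)$ that codes each order once, and in which $\sim'$ relates tokens at the same position.

\begin{lemma}\label{pair}
From $q$ one can compute reliable weaves $W_0$ and $W_1$, on which $\theta$ has opposite values, such that $N(W_0)\approx_qN(W_1)$ and $M(W_0)\approx_qM(W_1)$.
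\end{lemma}
\begin{proof}
Apply Lemma~\ref{exchange} with a sufficiently large $q'$. The structure $N(W_b)$ is an interpretation of $W_b$. The structure $M(W_b)$ is an interpretation of two separate structures: the unmarked weave with its coded orders, which does not depend on $b$, and a bare set of size $j+b$. The tokens are the pairs consisting of the first slot of a chain and an element of that set. Sets of sizes $j$ and $j+1$ are $\approx_{q'}$-equivalent. So Lemma~\ref{comp} gives both equivalences.

All the required properties are r.e., so suitable weaves can be found by search.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{order}]
We first work in the vocabulary of bundles with the fibers just described. It does not depend on $T$. Let $\psi_T$ say that $\beta_T$ holds, that the far fiber satisfies $\mu$, and that the near fiber satisfies $\nu\wedge\theta$. Only $\theta$ mentions $<$.

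Suppose $T$ does not halt, and consider a structure satisfying the conjuncts other than $\theta$. By \eqref{ports}, the port of its near fiber has a certificate. So the near weave is reliable, and the value of $\theta$ does not depend on the order. Hence $\psi_T$ is order-invariant.

Suppose $T$ halts, and let $\varphi$ be order-invariant of rank $q$. Compute $q'$ by Lemma~\ref{comp} for the interpretations that define $H[N,M]$, and make it at least the rank of $\chi_T$. Apply Lemma~\ref{pair} to $q'$, and write $N_b=N(W_b)$ and $M_b=M(W_b)$. Lemma~\ref{table} gives a split model $H$ of $\chi_T$ and a table $H'\equiv_{q'}H$ of computably bounded size. Then $H'$ satisfies $\chi_T$. Moreover $H'\approx_{q'}H$, since tables carry their own linear order. Now
\begin{multline*}
H'[N_0,M_0]\ \approx_q\ H[N_0,M_0]\ \approx_q\ H[N_1,M_0]\\
\approx_q\ H[N_1,M_1]\ \approx_q\ H'[N_1,M_1].
\end{multline*}
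The first and last steps use the common port, and the two middle steps use that $H$ is split. So $\varphi$ has the same value at both ends, whereas $\psi_T$ has opposite values there under all orders. Both ends have size bounded computably in $T$ and $q$. By Lemma~\ref{crit}, there is no effective syntax over this vocabulary.

It remains to pass to one binary relation; a name of higher arity can simulate it, and further names can be left empty. Code a structure $A$ by a directed graph $I(A)$ as follows. The elements of $A$ carry loops. Each tuple in a relation $R$ gets a new source node, with a fresh path to its $i$th entry whose length identifies $(R,i)$. This is an interpretation, and $A$ is definable on the looped nodes of $I(A)$.

Let $\psi$ be order-invariant. Evaluating $\psi$ on the structure defined on the looped nodes gives a sentence about graphs that is order-invariant on all graphs. Pulling it back along $I$, with the lexicographic order, gives an equivalent of $\psi$. Pulling back is computable and preserves order-invariance. So it would turn an effective syntax for graphs into one for the vocabulary above.
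\end{proof}

The obstruction is already present within the calculus of relations.

\begin{corollary}
Over a suitable vocabulary, no r.e.\ set of order-invariant sentences contains an equivalent of every order-invariant three-variable sentence. Hence the order-invariant expressions of the calculus of relations have no effective syntax.
\end{corollary}
\begin{proof}
Sentences on words need only three variables \cite{IK}. So all the $\psi_T$ above can be written with a fixed number $\ell\geq3$ of variables. We use the pairing technique of \cite{TG}. Code $A$ on $A\cup A^\ell$ by the $\ell$ coordinate maps and, for each name $R$, loops on the tuples that begin with a member of $R$.

Three variables suffice to say that the coordinate maps are total functions from tuples to points, that some tuple exists, and that any one coordinate of a tuple can be replaced by any point. Under these axioms, an $\ell$-variable formula translates into a three-variable formula about a single tuple. Equality and order between coordinates need three variables, and a quantifier becomes a move to a tuple that agrees on the other coordinates. The translation of $\psi_T$, conjoined with the axioms, is order-invariant whenever $\psi_T$ is. Pulling back along the coding, as in the preceding proof, gives the first statement. The second follows by the translation of three-variable logic into the calculus \cite{TG}.
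\end{proof}

\section{Similarity and effective syntax}

In this section all names are binary, and unary relations are coded by loops. Call a sentence \emph{monotone} if it is carried from $A$ to $B$ whenever every expression of $\C(0')$ that is nonempty on $A$ is nonempty on $B$. Monotone sentences are $L^3$-invariant. They are also $\{0'\}$-preserved, because $1=1'\cup0'$ and the expression $1\circ e\circ1$ tests whether $e$ is nonempty.

\begin{theorem}[No Syntax for Finite-Variable Invariance]\label{sim}
For every $k\geq3$ there is a vocabulary over which no r.e.\ set of $C^k$-invariant sentences contains an equivalent of every monotone sentence. In particular, the $L^k$-invariant sentences have no effective syntax, and neither do the $C^k$-invariant ones.
\end{theorem}

The role of the order will now be played by a bit that first-order logic can read and $k$-variable logic cannot.

\subsection{Hidden bits}

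We use the construction of \cite{CFI}, in the form given in \cite{Furer}. Take a connected cubic graph, and orient its edges arbitrarily. Each vertex $c$ gives a color class, consisting of the four vectors of even weight indexed by the edges at $c$. We identify this class with the group $\Gamma=\mathbb Z_2^2$.

For an edge $(c,c')$, a pair of nodes from the classes $c$ and $c'$ belongs to $E$ if the two vectors agree on that edge, and to $\bar E$ otherwise. This defines $Y_0$. Exchanging $E$ and $\bar E$ on one edge gives $Y_1$. A \emph{transversal} chooses one node per class such that $E$ holds along all edges. The zero vectors form a transversal of $Y_0$, while $Y_1$ has none, by parity.

For a suitable cubic graph, $Y_0$ and $Y_1$ are equivalent in $k$-variable logic with counting. This remains so when we add, for each $g\in\Gamma$, the translation $f_g$ by $g$ within the classes. Indeed, $f_g$ is definable with three variables, since two nodes of a class agree on an edge exactly when they have a common $E$-neighbor across it. We take $f_0$ to be $1'$.

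Copies of $Y_0$ and $Y_1$ will be attached to certain nodes. The name $Q_c$ leads from a node to the class $c$ of its copy, and $P_c$ may point to the zero vector of that class. The name $J$ maps a node and its copy to another node and its copy, and $J'$ is meant as its inverse.

The vocabulary further has names $L$, $S$, $\mathit{Min}$ and $\mathit{Max}$ for a strict linear order with its successor and endpoints. Finally, it has the \emph{bundle names}, for bundles whose fibers are bare sets, and a companion $\bar R$ for each bundle name $R$.

An arbitrary structure has a \emph{local defect} if one of the following is nonempty:
\begin{itemize}
\item $(R\circ0')\cap R$ or $(0'\circ R)\cap R$, for $R$ among $S$, $J$, $J'$, the $f_g$ and the $P_c$;
\item $R\cap\bar R$, for $R$ a bundle name or $E$;
\item $(L\circ L)\cap1'$;
\item $Q_c\cap\bigl(Q_c\circ\bigcap_g(f_g\circ0')\bigr)$, for a vertex $c$.
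\end{itemize}
Without local defects, the names in the first item denote partial injections, which we write as functions, and $L$ is irreflexive and asymmetric.

For a node $z$, let $O_c(z)$ be the set of nodes reached from $z$ by $Q_c\circ\bigcup_gf_g$. Put $\bit(z)=0$ if the sets $O_c(z)$ have a transversal, and $\bit(z)=1$ otherwise. This is first-order definable.

Write $\test e$ for $(e\circ1)\cap1'$. It holds at $z$, meaning at $(z,z)$, when $z$ is in the domain of $e$. Below, $X^b_{cgc'h}$ is whichever of $E$ and $\bar E$ relates node $g$ of class $c$ to node $h$ of class $c'$ in $Y_b$, and $(c,c')$ ranges over the edges. We define the following expressions of $\C(0')$:
\begin{align*}
\orb&=\bigcap_{g,h}\test{(f_g\circ f_h)\cap f_{g+h}};\\
\good&=\orb\cap\test{J\circ\orb}\cap(J\circ J')\cap\bigcap_g\test{(f_g\circ J)\cap(J\circ f_g)};\\
\same&=\bigcap_{g,h}\ \bigcup_{X\in\{E,\bar E\}}\bigl((f_g\circ X\circ f_h)\cap(J\circ f_g\circ X\circ f_h\circ J')\bigr);\\
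\link&=\bigcap_c\test{(Q_c\circ J)\cap(J\circ Q_c)}\\
&\qquad\cap\bigcap_{(c,c')}\test{(Q_c\circ\good\circ\same\circ\good)\cap Q_{c'}};\\
\ground_b&=\bigcap_c\test{(P_c\cap Q_c)\circ\orb}\\
&\qquad\cap\bigcap_{(c,c'),g,h}\test{(P_c\circ f_g\circ X^b_{cgc'h})\cap(P_{c'}\circ f_h)}.
\end{align*}

\begin{lemma}[Hidden Bit]\label{bits}
In a structure without local defects, $\link$ at $z$ implies $\bit(Jz)=\bit(z)$, and $\ground_b$ at $z$ implies $\bit(z)=b$.
\end{lemma}
\begin{proof}
If $\orb$ holds at $u$, then the $f_g$ give an action of $\Gamma$ on $\Gamma u=\{f_gu\mid g\in\Gamma\}$, and $\orb$ holds throughout $\Gamma u$. If also $Q_c(z,u)$, then the absence of the last type of defect puts every $Q_c$-successor of $z$ in $\Gamma u$. Hence $O_c(z)=\Gamma u$.

Assume $\link$ at $z$, and let $u$ and $v$ witness its conjunct for the edge $(c,c')$. Then $O_c(z)=\Gamma u$, and by $\good$, $J$ maps this set onto $\Gamma(Ju)$. The conjunct for $c$ shows that $\Gamma(Ju)$ contains a $Q_c$-successor of $Jz$. So $\Gamma(Ju)=O_c(Jz)$. The same applies to $v$ and $c'$. Since $f_h$ and $J'$ are injective, $\same$ says that $(f_gu,f_hv)$ and $(f_gJu,f_hJv)$ are both in $E$ or both in $\bar E$, for all $g$ and $h$. As $E$ and $\bar E$ are disjoint, $J$ preserves and reflects transversals.

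Assume $\ground_b$ at $z$. Sending node $g$ of class $c$ to $f_gP_cz$ maps each class of $Y_b$ onto $O_c(z)$, and preserves $E$ and $\bar E$. So there is a transversal exactly when $Y_b$ has one.
\end{proof}

\subsection{The sentence}

A \emph{run} is a sequence $v_0,\dots,v_n$, with $n\geq 0$, such that $S(v_i,v_{i+1})$ for all $i<n$ and $L(v_i,v_j)$ for all $i<j$. It is \emph{clean} if it contains every $z$ with $L(v_0,z)$ and $L(z,v_n)$.

Consider a structure without local defects. The members of a clean run are definable from its endpoints. Two nodes are the endpoints of a clean run exactly when $L$ linearly orders the set so defined, from the first node to the second, with $S$ linking consecutive members. This is first-order. The existence of an unclean run is first-order as well, since a shortest one is a clean run extended by one node. A \emph{defect} is a local defect or an unclean run.

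A clean run from a $\mathit{Min}$-node to a $\mathit{Max}$-node is \emph{admissible} if the following hold.
\begin{enumerate}
\item For each bundle name $R$, every pair of members is in $R\cup\bar R$. The members form a model of $\beta_T$ whose fibers are nonempty and coincide with their ports.
\item Let $z_0$ be the cell $s$. List the near fiber as $z_{-1},\dots,z_{-n_0}$ and the far fiber as $z_1,\dots,z_{n_1}$, both in $L$-order. Then $\ground_0$ holds at $z_{-1}$, and $\ground_1$ holds at $z_1$. For $-n_0\leq i\leq n_1-2$ with $i\neq-1$, we have $J(z_i,z_{i+2})$, and $\link$ holds at $z_i$.
\end{enumerate}
It is \emph{accepting} if, in addition, $\bit(z_0)=\bit(z_{-n_0})=1$ or $\bit(z_0)=\bit(z_{n_1})=0$.

Suppose there is no local defect, and put $x=\bit(z_0)$. By Lemma~\ref{bits}, an admissible run satisfies
\begin{equation}\label{pattern}
\bit(z_i)=\begin{cases}x&\text{for even }i,\\0&\text{for odd }i<0,\\1&\text{for odd }i>0.\end{cases}
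\end{equation}
So for $x=1$ it is accepting exactly when $n_0$ is even, and for $x=0$ exactly when $n_1$ is even.

Let $\psi_T$ now be the sentence ``there is a defect or an accepting run.''

\begin{lemma}[Invariance]\label{mono}
If $T$ does not halt, then $\psi_T$ is monotone.
\end{lemma}
\begin{proof}
Let $A$ satisfy $\psi_T$, and let every expression of $\C(0')$ that is nonempty on $A$ be nonempty on $B$. We may assume that $B$ has no defect. Then $A$ has no local defect.

For a run $v_0,\dots,v_n$ in $A$, let $e$ be the intersection of the following tests, where $S^0=1'$:
\begin{itemize}
\item $\test{(S^i\circ R)\cap S^j}$, for every $R$ that is a name or $1'$ and holds of $(v_i,v_j)$;
\item $\test{S^i\circ e'}$, for every $e'$ among $\link$, $\ground_0$ and $\ground_1$ that holds at $v_i$.
\end{itemize}
Then $e$ holds at $v_0$. As $S$ is functional in $B$, every node of $B$ satisfying $e$ starts a run $v'_0,\dots,v'_n$ of which all the listed facts are true.

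If the run in $A$ were unclean, then $v_0$ would also satisfy
\[ \Bigl\langle\Bigl(\bigl(L\cap\bigcap_{i\leq n}(S^i\circ0')\bigr)\circ L\Bigr)\cap S^n\Bigr\rangle. \]
Intersecting this with $e$ would give an unclean run in $B$. So $A$ has no defect, and we can take the run to be accepting.

The corresponding run in $B$ is clean. The map $v_i\mapsto v'_i$ is an isomorphism for $L$, by asymmetry, and for each bundle name $R$, because $R$ and $\bar R$ are disjoint. So the run in $B$ is admissible, with the same $n_0$ and $n_1$. By \eqref{ports}, $n_0=n_1$. Acceptance therefore does not depend on $x$, and the run in $B$ is accepting too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sim}]
In view of Lemma~\ref{mono}, it remains to verify the hypothesis of Lemma~\ref{crit} for the $C^k$-invariant sentences.

Let $H$ satisfy $\chi_T$, let $n_0,n_1\geq1$, and let $x\in\{0,1\}$. Assume that $H$ is split or that $n_0=n_1$. We define a structure $G(H,n_0,n_1,x)$. Start with the bundle $H[\{1,\dots,n_0\},\{1,\dots,n_1\}]$. Order it by $L$, with the cells first and the fiber elements next, lexicographically. Add $S$, $\mathit{Min}$, $\mathit{Max}$ and the complements $\bar R$. Attach to each $z_i$, by the $Q_c$, a copy of $Y_0$ or $Y_1$ as prescribed by \eqref{pattern}. For $i\neq-1$, let $J$ send $z_i$ to $z_{i+2}$, where it exists, and map the first copy identically onto the second. Let $J'$ be the inverse of $J$. Define the $P_c$ at $z_{-1}$ and $z_1$ only. This structure has no defect, and the ordered bundle is its only admissible run.

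Changing $x$ changes only the copies at even positions. The two structures are equivalent in $k$-variable logic with counting. Indeed, in the bijective $k$-pebble game \cite{Hella}, Duplicator projects the pebbles on these copies to $Y_0$ and $Y_1$. She applies the bijection of her winning strategy to all these copies at once, and the identity elsewhere.

For split $H$ and fixed $x$, the structure is a fixed interpretation of three separate structures: $H$ with the component of $t$ marked, and the two words of bits along the near and the far fiber. The far word is $1^{n_1}$ when $x=1$, and the near word is $0^{n_0}$ when $x=0$. For $n_0=n_1$, the structure is a fixed interpretation of $H$ and a single word of pairs of bits.

Now let $T$ halt, and let $\varphi$ be $C^k$-invariant of rank $q$. Compute $q'$ by Lemma~\ref{comp} for these interpretations, and make it at least the rank of $\chi_T$. Take a split model $H$ and a small $H'\equiv_{q'}H$ by Lemma~\ref{table}, and put $n=2^{q'+1}$. Then
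\begin{gather*}
G(H',n,n,1)\equiv_qG(H,n,n,1)\equiv_qG(H,n,n+1,1),\\
G(H,n,n+1,0)\equiv_qG(H,n+1,n+1,0)\equiv_qG(H',n+1,n+1,0).
\end{gather*}
The end of the first line and the start of the second differ only in $x$. So $\varphi$ has the same value on all six structures. But $\psi_T$ is true on the first and false on the last, and these two have computably bounded size.
\end{proof}

\subsection{The fragments}

\begin{corollary}\label{frag}
There is a vocabulary over which the following holds. If $\F$ contains diversity, complement, difference or a residual, then the $\F$-preserved formulas have no effective syntax. The same is true of the formulas invariant under two-sided indistinguishability in $\C(\F)$.
\end{corollary}
\begin{proof}
Add a name $D$ to the vocabulary of Theorem~\ref{sim} for $k=3$, and let $A^+$ expand $A$ by interpreting $D$ as diversity. For every monotone $\psi$ we give an $\F$-preserved formula $\psi^\F(x,y)$ that has a nonempty answer on $A^+$ exactly when $A\models\psi$.

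This suffices, for the following reason. In finite structures that agree on all three-variable sentences, every pair of the one has a pair of the same three-variable type in the other. So if $\varphi(x,y)$ is invariant under indistinguishability in $\C(\F)$, then $\exists x\exists y\,\varphi$, with $D$ replaced by $\neq$, is $L^3$-invariant. An effective syntax would thus yield an r.e.\ set contradicting Theorem~\ref{sim}.

\emph{Diversity or complement.} Take $\psi$ itself.

\emph{A residual.} By symmetry, consider the left one, so that $1=0/0$ is available. Let $\psi^\F$ say that $D$ is the diversity relation and that $\psi$ holds. The expression $0/(1\circ(D\cap1'))$ says that $D$ has no loops. The expression $\bigl(1\circ(((D\cup1')/1)\cap1')\bigr)/1$ says that $D\cup1'$ is full. So the first conjunct is preserved. Writing $D$ for $0'$, nonemptiness of every expression of $\C(0')$ is then preserved as well, and hence so is $\psi$.

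\emph{Difference.} Put $U=D\cup1'$ and $V(a)=\{b\mid U(a,b)\wedge U(b,a)\}$. Call $a$ \emph{closed} if it satisfies $1'-(U^2\circ(U^2-U)\circ U^2)$. Let $\psi^\F(x,y)$ say that $x=y$, that $x$ is closed, and that $\psi$ holds in the substructure on $V(x)$.

Let $a$ be closed and $b,c\in V(a)$. Then $(b,c)$ is in $U^2$, and hence in $U$. Likewise, $U(b,d)$ and $U(d,c)$ put $(a,d)$ and $(d,a)$ in $U^2$, and hence $d$ in $V(a)$. For $e$ in $\C(0')$, let $e^*$ be obtained by replacing $0'$ by $U-1'$ and intersecting every subexpression with $U$. By induction, on pairs from $V(a)$, the expression $e^*$ computes $e$ in the substructure on $V(a)$. So $(1\circ e\circ1)^*$ holds at $(a,a)$ exactly when $e$ is nonempty in that substructure. It follows that $\psi^\F$ is $\F$-preserved.
\end{proof}

\section{Preservation in the negation-free fragments}

For the fragments without negation, the answer is positive. We combine two published results. By \cite{Rossman}, a sentence preserved under homomorphisms between finite structures is equivalent to a union of conjunctive queries. By \cite{BGO}, a union of conjunctive queries that holds in all finite models of a guarded sentence holds in all its models.

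\begin{theorem}\label{pos}
Let $\F\subseteq\{1,{}^{-1},\pi\}$. Every $\F$-preserved formula $\varphi(x,y)$ is equivalent to $1$ or to an expression of $\C(\F)$.
\end{theorem}
\begin{proof}
Expressions of $\C(\F)$ are preserved under homomorphisms, so $\varphi$ is too. Apply \cite{Rossman} to $\exists x\exists y\,(K(x,y)\wedge\varphi)$, for a new name $K$, and then specialize $K$ to a single pair. This lets us assume that $\varphi$ is a union of conjunctive queries. Let $(A,a,b)$ be the canonical structure of one of them.

For $c,d\in A$, let $\mathrm{tp}(c,d)$ be the set of expressions of $\C(\F)$ returning $(c,d)$, and let $Z_{cd}$ be a new name. Let $\Sigma$ state that $K\cap Z_{ab}$ is nonempty, together with:
\begin{itemize}
\item $Z_{cd}\subseteq\alpha$, for each $\alpha\in\mathrm{tp}(c,d)$ of the form $1'$, $R$ or $R^{-1}$;
\item $Z_{cd}\subseteq Z_{cu}\circ Z_{ud}$, whenever $\mathrm{tp}(c,u)$ and $\mathrm{tp}(u,d)$ are nonempty;
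\item if $\pi\in\F$, also $Z_{cc}\subseteq\pi_1(Z_{cd})$ and $Z_{dd}\subseteq\pi_2(Z_{cd})$, whenever $\mathrm{tp}(c,d)$ is nonempty.
\end{itemize}
We may assume that converse is applied to names only \cite{FGL}. By induction on expressions, $\Sigma$ implies $Z_{cd}\subseteq e$ for all $e\in\mathrm{tp}(c,d)$. Since $\varphi$ is $\F$-preserved, every finite model of $\Sigma$ satisfies $\exists x\exists y\,(K(x,y)\wedge\varphi)$. The sentence $\Sigma$ becomes guarded when each composition is witnessed through a new ternary name. So by \cite{BGO}, the infinite models satisfy this query as well.

Take an $\omega$-saturated structure with a pair satisfying all of $\mathrm{tp}(a,b)$. Let $K$ consist of that pair, and let $Z_{cd}$ consist of the pairs satisfying all of $\mathrm{tp}(c,d)$. Types are closed under intersection, so saturation makes this a model of $\Sigma$. Hence the pair satisfies $\varphi$. By compactness, either $\varphi$ is valid, or some $e_A\in\mathrm{tp}(a,b)$ implies $\varphi$. By preservation under homomorphisms, $e_A$ contains the conjunctive query we started from. So unless $\varphi$ is valid, it is equivalent to the union of the expressions $e_A$.
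\end{proof}

\section{Concluding remarks}

Corollary~\ref{frag} and Theorem~\ref{pos} decide the finite version of the closing question of \cite{FGL} for all fragments except those in which coprojection is the only form of negation. We have not settled those fragments, nor two-variable equivalence. The vocabulary in Section~5 depends on $k$, and we have not tried to minimize it.

Theorem~\ref{order} shows that no language with a computable translation into order-invariant first-order logic can express all of it. Effective characterizations must therefore restrict the class of structures, as in \cite{BS}. It would be interesting to determine on which classes they exist, and whether successor-invariance behaves like order-invariance in this respect.

Our method depends on Lemma~\ref{table}, and thus on a logic that cannot see connectivity. It does not apply to monadic second-order logic or to fixpoint logic. In particular, it leaves open whether there is a query language for polynomial time.

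\begin{thebibliography}{99}

\bibitem{AG} M.~Ajtai and Y.~Gurevich. Datalog vs first-order logic. \emph{J. Comput. Syst. Sci.} 49(3), 1994.

\bibitem{BGO} V.~B\'ar\'any, G.~Gottlob and M.~Otto. Querying the guarded fragment. \emph{Log. Methods Comput. Sci.} 10(2), 2014.

\bibitem{BS} M.~Benedikt and L.~Segoufin. Towards a characterization of order-invariant queries over tame graphs. \emph{J. Symb. Log.} 74(1), 2009.

\bibitem{BCY} J.~van Benthem, B.~ten Cate and X.~Yang. When do modal definability and preservation theorems transfer to the finite? arXiv:2603.12171, 2026.

\bibitem{BCMV} B.~Bogaerts, B.~ten Cate, B.~McLean and J.~Van den Bussche. Preservation theorems for Tarski's relation algebra. \emph{Log. Methods Comput. Sci.} 20(3), 2024.

\bibitem{CFI} J.-Y.~Cai, M.~F\"urer and N.~Immerman. An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica} 12(4), 1992.

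\bibitem{CH} A.~Chandra and D.~Harel. Structure and complexity of relational queries. \emph{J. Comput. Syst. Sci.} 25(1), 1982.

\bibitem{EH} P.~Erd\H os and A.~Hajnal. On chromatic number of graphs and set-systems. \emph{Acta Math. Acad. Sci. Hungar.} 17, 1966.

\bibitem{FGL} G.H.L.~Fletcher, M.~Gyssens, D.~Leinders, J.~Van den Bussche, D.~Van Gucht and S.~Vansummeren. Similarity and bisimilarity notions appropriate for characterizing indistinguishability in fragments of the calculus of relations. \emph{J. Log. Comput.} 25(3), 2015. arXiv:1210.2688.

\bibitem{Furer} M.~F\"urer. Weisfeiler--Lehman refinement requires at least a linear number of iterations. In \emph{ICALP}, 2001.

\bibitem{Grohe} M.~Grohe. The quest for a logic capturing PTIME. In \emph{LICS}, 2008.

\bibitem{GS} M.~Grohe and T.~Schwentick. Locality of order-invariant first-order formulas. \emph{ACM Trans. Comput. Log.} 1(1), 2000.

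\bibitem{Hella} L.~Hella. Logical hierarchies in PTIME. \emph{Inf. Comput.} 129(1), 1996.

\bibitem{IK} N.~Immerman and D.~Kozen. Definability with bounded number of bound variables. \emph{Inf. Comput.} 83(2), 1989.

\bibitem{Libkin} L.~Libkin. \emph{Elements of Finite Model Theory}. Springer, 2004.

\bibitem{NR} J.~Ne\v set\v ril and V.~R\"odl. On a probabilistic graph-theoretical method. \emph{Proc. Amer. Math. Soc.} 72(2), 1978.

\bibitem{Otto} M.~Otto. Invariance and expressiveness: modal variations. arXiv:2611.26244, 2026.

\bibitem{Potthoff} A.~Potthoff. \emph{Logische Klassifizierung regul\"arer Baumsprachen}. PhD thesis, Universit\"at Kiel, 1994.

\bibitem{Rosen} E.~Rosen. Modal logic over finite structures. \emph{J. Log. Lang. Inf.} 6(4), 1997.

\bibitem{Rossman} B.~Rossman. Homomorphism preservation theorems. \emph{J. ACM} 55(3), 2008.

\bibitem{Clique} B.~Rossman. On the constant-depth complexity of $k$-clique. In \emph{STOC}, 2008.

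\bibitem{Schweikardt} N.~Schweikardt. A short tutorial on order-invariant first-order logic. In \emph{CSR}, 2013.

\bibitem{ST} A.P.~Stolboushkin and M.A.~Taitslin. Finite queries do not have effective syntax. \emph{Inf. Comput.} 153(1), 1999.

\bibitem{Tait} W.W.~Tait. A counterexample to a conjecture of Scott and Suppes. \emph{J. Symb. Log.} 24(1), 1959.

\bibitem{TG} A.~Tarski and S.~Givant. \emph{A Formalization of Set Theory without Variables}. American Mathematical Society, 1987.

\end{thebibliography}

\end{document}
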